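\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Sharp Central Limit Theorem for the Height Function of Overlapping Wishart Matrices}
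\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumitriu and Paquette proved that planar linear statistics of nested real Wishart matrices converge to averages of the Gaussian free field, for test functions of Sobolev regularity $s>3/2$. We replace the smoothness hypothesis by a necessary and sufficient condition. For real, complex or quaternion entries with a finite fourth moment, the integral of the height function against an integrable planar function converges in distribution exactly when its free field variance is finite. Otherwise it is Gaussian after normalization. We deduce that the height function converges in every negative Sobolev space. The main tool is a local Mar\v{c}enko--Pastur law with no logarithmic loss.
\end{abstract}
\maketitle

\section{Introduction}

A Wishart matrix is the Gram matrix $W$ of a rectangular matrix with independent entries, and it is the basic model of a sample covariance matrix. Its spectrum follows the Mar\v{c}enko--Pastur law. The fluctuations around that law are measured by the centered linear statistics $\tr f(W)-\E\tr f(W)$, which for smooth $f$ converge to Gaussians without normalization \cite{BS,Sh}.

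If the matrix is allowed to grow, the fluctuations form a two-dimensional field. Borodin \cite{Bo} identified this field, for Wigner minors, as the Gaussian free field. Dumitriu and Paquette \cite{DP} did so for Wishart matrices, and introduced planar test functions $f(x,y)$. Their main result \cite[Theorem 1.5]{DP} assumes real entries, a Gaussian fourth moment, $4+\varepsilon$ bounded moments, and $f(\cdot,y)\in H^s$ with $s>3/2$. Later work on overlapping matrices uses polynomials \cite{KZ,Ra} or $s>5/2$ \cite{LRS}.

How much smoothness is needed is an old question even for one matrix. Johansson \cite{Jo} conjectured that it suffices for the limiting variance to be finite, which is an $H^{1/2}$ condition. Results of this precision rely on determinantal formulas: see \cite{Ko} for the GUE and \cite{Hu} for the LUE. For general Wigner matrices, Sosoe and Wong \cite{SW} treat $s>1$. Landon and Sosoe \cite{LS} reach $s>1/2$ for smooth entry distributions and test functions supported in the bulk; see \cite{Zh} for Gaussian $\beta$-ensembles. For Wishart matrices with general entries, the best range we know of is Shcherbina's $s>3/2$ \cite{Sh}.

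Here we prove the Wishart analogue of Johansson's conjecture, in planar form, for every integral of the height function against an integrable function. The entries may be discrete, and the soft and hard edges are included.

\begin{assumption}
Let $\beta\in\{1,2,4\}$. The variables $Z_{ij}$, $i,j\ge1$, are independent, and are real, complex or quaternion accordingly. The $\beta$ real components of each are independent, centered, and of variance $1/\beta$. We always assume (A1) below, and we assume (A2) where stated.
\begin{enumerate}
\item[(A1)] $\sup_{i,j}\E|Z_{ij}|^4<\infty$.
\item[(A2)] The $|Z_{ij}|^4$ are uniformly integrable, with common mean $1+2/\beta+\kappa$.
\end{enumerate}
\end{assumption}

For i.i.d.\ entries both conditions just say that the fourth moment is finite. Without this, $\tr W$ has infinite variance.

\subsection{The height function}
Fix $\mu\ge\nu>0$ and $Y>0$. For an integer $L$ and $0<y\le Y$, let $B(y)$ be the $\lfloor y\mu L\rfloor\times\lfloor y\nu L\rfloor$ corner of the array, and let $W(y)=B(y)^*B(y)/L$. Let $N(x,y)$ count the eigenvalues of $W(y)$ in $[x,\infty)$, and set $H_L=N-\E N$.

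The \emph{bulk} $\cB$ consists of the points $p=(x,y)$ with
\[
x=y(\mu+\nu+2\sqrt{\mu\nu}\cos\theta),\qquad 0<\theta<\pi .
\]
Up to a constant factor, $u(p)=y\sqrt{\mu\nu}\,e^{i\theta}$ is the chart of \cite{DP} into the upper half plane $\HH$. Writing $\alpha=|\log(y/y')|$, the Green's function in this chart is
\[
G(p,p')=\log\Big|\frac{u-\bar u'}{u-u'}\Big|=\sum_{k\ge1}\frac2k\,e^{-k\alpha}\sin k\theta\,\sin k\theta' .
\]
For a finite signed measure $\phi$ on $\R\times(0,Y]$, of total variation $\|\phi\|$, define
\[
\cE_k(\phi)=\iint_{\cB^2}e^{-k\alpha}\sin k\theta\sin k\theta'\,d\phi\,d\phi,\qquad
\cE(\phi)=\sum_{k\ge1}\frac2k\cE_k(\phi),\qquad
\sigma^2(\phi)=\frac{\cE(\phi)}{\beta\pi^2}+\frac{\kappa\,\cE_1(\phi)}{\pi^2}.
\]
Each $\cE_k$ is nonnegative, because $e^{-k\alpha}$ is a positive definite kernel. The \emph{energy} $\cE(\phi)\in[0,\infty]$ is the variance of the free field tested against $\phi$. It equals $\iint G\,d\phi\,d\phi$ whenever that integral converges absolutely. The term in $\kappa$ is the usual fourth cumulant correction (compare \cite[Lemma 2.2]{DP} and \cite{Ra}).

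\subsection{Planar test functions}
Throughout, $\rho$ is a finite measure on $(0,Y]$.

\begin{theorem}\label{main}
Let $\phi$ be a finite signed measure on $\R\times(0,Y]$.
\begin{enumerate}
\item[(a)] For every $L$, we have $\Var\int H_L\,d\phi\le C(\cE(\phi)+\|\phi\|^2)$. The constant depends only on $\mu,\nu,\beta$ and the bound in {\rm(A1)}.
\item[(b)] If $\cE(\phi)=\infty$, then this variance tends to infinity, and $\int H_L\,d\phi$ divided by its standard deviation converges to a standard normal.
\item[(c)] If $\cE(\phi)<\infty$, {\rm(A2)} holds, and $d\phi=\psi(x,y)\,dx\,d\rho(y)$ with $\psi\in L^1(dx\,d\rho)$, then
\[
\iint\psi(x,y)H_L(x,y)\,dx\,d\rho(y)\Rightarrow\mathcal N(0,\sigma^2(\phi)).
\]
\end{enumerate}
\end{theorem}

Thus, for integrable $\psi$, the statistic converges if and only if the energy is finite. Joint convergence follows by linearity. For a point mass, (b) is the central limit theorem for the counting function, obtained by four moment comparison in \cite{DV}.

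\begin{corollary}\label{cor}
Assume {\rm(A2)}.
\begin{enumerate}
\item[(i)] Let $f(x,y)$ be measurable and locally absolutely continuous in $x$. Suppose that $\int(\|f(\cdot,y)\|_\infty+\|\partial_xf(\cdot,y)\|_{L^q})\,d\rho<\infty$ for some $1<q\le\infty$. Then
\[
\int\big(\tr f(W(y),y)-\E\tr f(W(y),y)\big)\,d\rho(y)\Rightarrow\mathcal N\big(0,\sigma^2(\mathbf 1_\cB\,\partial_xf\,dx\,d\rho)\big).
\]
\item[(ii)] For all $s,T>0$, the restriction of $H_L$ to $[0,T]\times(0,Y]$ converges in law in $H^{-s}(\R^2)$. The limit is the restriction of the centered Gaussian field on $\cB$ with covariance $\pi^{-2}(G/\beta+\kappa e^{-\alpha}\sin\theta\sin\theta')$.
\end{enumerate}
\end{corollary}

Part (i) with $q=2$ covers all $s\ge1$, so it contains the theorem of \cite{DP}. It also covers bounded Lipschitz functions and cusps of any positive order. The range in (ii) is optimal, since the limit is not a function. For a single smooth Wigner matrix, in the bulk, the analogue of (ii) is due to Cipolloni and Lopatto \cite{CL}.

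Integrability of $\psi=\partial_xf$ cannot simply be dropped. With no hypothesis beyond finite limiting variance, the conjecture is false for discrete entries.

\begin{proposition}\label{counter}
Suppose that the entries are i.i.d.\ and take finitely many values. There is a continuous $f\in H^{1/2}(\R)$, compactly supported inside the bulk at level $Y$, for which $\tr f(W(Y))-\E\tr f(W(Y))$ is not tight.
\end{proposition}

\begin{remark}
Two cases remain open. We do not prove (c) for measures of finite energy that are singular in $x$. We also do not treat those $f\in H^s$, $1/2<s<1$, that are not absolutely continuous, so our results do not include a Wishart version of \cite{LS}.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{main}}
There are three ingredients. Since $\psi$ is merely integrable, the first two cannot afford to lose even a logarithm.

\begin{proposition}\label{local}
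Let $B$ be an $m\times n$ block of the array, and let $\fg$ be the Cauchy transform of the corresponding Mar\v{c}enko--Pastur law of mass $n$, given in \eqref{defs}. For every $q<\infty$, all $m,n$ and all $z\in\HH$,
\[
\big\|\tr(z-B^*B)^{-1}-\fg(z)\big\|_q\le C_q/\Im z .
\]
\end{proposition}

Local laws without logarithms were proved in \cite{CMS} for subgaussian Wigner matrices, in \cite{BMP} for $\beta$-ensembles, and in \cite{KM} for square matrices with truncated entries. For Wigner matrices with four moments, see \cite{GNT}.

Next, arrange the corners $B(y)$ in an increasing sequence that starts from the empty matrix and gains one row or one column at each step. Let $\E_k$ denote conditional expectation given the $k$th corner.

\begin{proposition}\label{mart}
There are martingale differences $\sm_k(p)$, with $\E_k\sm_k(p)=0$, and a deterministic kernel $0\le G_L\le G$, vanishing off $\cB^2$, such that for all $p,p'$ and $L$,
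\[
\Big\|\pi H_L(p)-\sum_k\sm_k(p)\Big\|_2+\sum_k\E\,\sm_k(p)^4+\E\Big|\sum_k\E_k\sm_k(p)\sm_k(p')-\frac{G_L(p,p')}\beta\Big|\le C.
\]
Moreover, $\Sigma_L=\iint G_L\,d\phi\,d\phi$ satisfies $\Sigma_L\le\cE(\phi)+C\|\phi\|^2$ and $\liminf\Sigma_L\ge\cE(\phi)$.
\end{proposition}

\begin{proposition}\label{smooth}
Let $\psi$ be bounded, with compact support in $\R\times(0,Y]$. Let $\psi_a$ be its convolution in $x$ with the Poisson kernel at height $a>0$. Then Theorem \ref{main}(c) holds for $\psi_a$.
\end{proposition}

A density argument, as in \cite{Sh,DP}, finishes the proof. All three propositions come from following the log-determinant along a characteristic curve while the matrix grows. Revealing one row at a time is classical (see \cite{BS}). The use of characteristics is borrowed from work on Dyson Brownian motion \cite{HL,SWa,Bou}, and a discrete relative appears in \cite{GH}.

Section \ref{s2} analyzes one step of the growth. Sections \ref{s3}, \ref{s4} and \ref{s5} prove the three propositions, and Section \ref{s6} deduces the results above.

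\section{Growing the Matrix}\label{s2}

Implied constants depend only on $\beta$, the bound in (A1), the exponent $q$, and from Section \ref{s4} onward on $\mu,\nu$. Logarithms are principal.

Let $B$ be $m\times n$, put $V=mn$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B^*B$. The map $w\mapsto z$ below is a bijection from $\{w\in\HH:|w|^2>V\}$ onto $\HH$. Set
\begin{equation}\label{defs}
\begin{gathered}
z=\frac{(w+m)(w+n)}w,\qquad \fg=\frac n{w+n},\qquad R=(z-B^*B)^{-1},\qquad\delta=\tr R-\fg,\\
\eta=\Im z,\qquad S=\sin\arg w,\qquad\tau=1-\frac V{|w|^2},\qquad X=\eta|\delta|,\qquad X^*=\eta\sup_{|z'-z|\le\eta/2}|\delta(z')|,\\
K=\eta|\Im\fg|,\qquad b=1+\frac nw=\frac1{1-\fg},\qquad\epsilon=\frac n{|w|^2-V},\qquad h=\frac{|b|}\eta .
\end{gathered}
\end{equation}
Here $K$ is roughly the number of eigenvalues within distance $\eta$ of $\Re z$. For fixed $\Re z$ it increases continuously with $\eta$, up to $n$, and it starts from $0$ if $m\ge n$. A tilde marks the same quantity for $B^*$. Note that $\tilde\delta=\delta$, so $X\le2\min(m,n)$. Direct computation gives
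\begin{equation}\label{ids}
\eta=\tau\Im w,\quad K=\frac{n\tau(\Im w)^2}{|w+n|^2},\quad K-\tilde K=\frac{(n-m)\eta^2}{|z|^2},\quad h^2=\frac\epsilon K,\quad \epsilon,h\le\frac1K,
\end{equation}
and $|\eta^2\tr|R|^2-K|\le X$. The centered log-determinant
\[
\cD(w)=\sum_j\log\Big(1-\frac{\lambda_j}z\Big)-\frac Vw+m\log\Big(1+\frac nw\Big)+n\log\Big(1+\frac mw\Big)
\]
is the same for $B$ and $B^*$. It vanishes if $V=0$, and $\cD'(w)=(1-V/w^2)\delta$.

For two points $w,w'$ we have
\begin{equation}\label{two}
\tr(bR\,b'R')=\frac n{ww'-V}+O\big(hh'(X^*+X'^*)\big),
\end{equation}
also with $w',b',R'$ conjugated. Indeed, $\tr RR'$ is minus the divided difference of $\fg+\delta$, and $\fg$ gives the main term. The divided difference of $\delta$ is $O((X^*+X'^*)/\eta\eta')$. This follows from Cauchy's estimate if $|z-z'|\le\max(\eta,\eta')/4$, and is immediate otherwise.

Let $F,F'$ be complex-valued functions of $B^*B$, and let $\xi$ be an independent vector of entries. We define $\xi^*F\xi$ and $F_{ii}$ by linearity from real-valued functions. Split $\xi^*F\xi-\tr F=Q^o(F)+Q^d(F)$, where $Q^d(F)=\sum_iF_{ii}(|\xi_i|^2-1)$. Expansion in the $\beta n$ real coordinates shows that the two parts are uncorrelated, that $\E_\xi|Q^d(F)|^2\lesssim\sum_i|F_{ii}|^2$, and that
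\begin{equation}\label{quad}
\E_\xi Q^o(F)Q^o(F')=\frac2\beta\Big(\tr FF'-\sum_iF_{ii}F'_{ii}\Big),\qquad\E_\xi|Q^o(F)|^4\lesssim(\tr|F|^2)^2 .
\end{equation}
The last bound needs only (A1), since $Q^o$ is multilinear.

Now add a row $\xi^*$ to $B$ and \emph{keep $w$ fixed}. Then $z$ moves to $z_+=z+b$, the quantities $\fg$ and $b$ do not change, and $\tau,\eta,K$ are multiplied by $1-\epsilon$. Put $R_+=(z_+-B^*B)^{-1}=R-bRR_+$ and $\Gamma=b(\xi^*R_+\xi-\fg)$, so that $1-\Gamma=b(1-\xi^*R_+\xi)$. The rank one determinant formula and $z_+/z=(w+m+1)/(w+m)$ give
\begin{equation}\label{step}
\cD_+-\cD=\tr\log(1+bR)-b\fg+\log(1-\Gamma).
\end{equation}
Since $\arg(1-\xi^*R_+\xi)\in[0,\pi)$, the variable $\Im\log(1-\Gamma)$ ranges over an interval of length $\pi$. Define
\[
Q=Q^o(bR),\qquad\Xi=\eta^2\sum_i|R_{ii}|^2,\qquad\vartheta=\min(\Xi/K,1),\qquad
\se=\epsilon\Big(\sqrt\vartheta+\frac{1+X^*}{\sqrt K}+\frac{X^{*2}}K\Big).
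\]

\begin{lemma}\label{one}
If $K\ge10$, there is a variable $\sd$ with $\E_\xi\sd=0$ and $|\sd|\le\pi$ such that
\[
\Im(\cD_+-\cD)=\sd+\Big(\frac12-\frac1\beta\Big)\Im\frac n{w^2-V}+O(\se),\qquad
\E_\xi(\sd+\Im Q)^2+\E_\xi|Q|^4+h^2\Xi\lesssim\se .
\]
\end{lemma}

\begin{proof}
Let $\sd=\Im\log(1-\Gamma)-\E_\xi\Im\log(1-\Gamma)$ and $T=\tr|bR|^2\le\epsilon+h^2X$. Since $\|bR\|\le h\le1/10$,
\[
\tr\log(1+bR)-b\fg=b\delta-\tfrac12\tr(bR)^2+O(hT).
\]
Write $\Gamma=Q+\Gamma_1$, where $\Gamma_1=Q^d(bR)+b\delta-\xi^*b^2RR_+\xi$. Using $\Xi\le K+X$ and \eqref{ids},
\[
\E_\xi\Gamma_1=b\delta-\tr(bR)^2+O(hT),\qquad
\E_\xi|\Gamma_1|^2\lesssim h^2\Xi+h^2X^2+T^2+h^2T\lesssim\epsilon\vartheta+h^2(1+X^2).
\]
We also have
\[
\big|\Im[\log(1-\Gamma)+\Gamma+\tfrac12Q^2]\big|\lesssim|Q|^3+|Q||\Gamma_1|+|\Gamma_1|^2,\qquad
\big|\Im[\log(1-\Gamma)+Q]\big|\lesssim|Q|^2+|\Gamma_1| .
\]
These follow from Taylor's formula if $|Q|,|\Gamma_1|\le1/4$, and from $|\Im\log|\le\pi$ otherwise. By \eqref{quad}, $\E_\xi Q^2=\frac2\beta\tr(bR)^2+O(h^2\Xi)$ and $\E_\xi|Q|^4\lesssim T^2$. Each of $hT$, $T^{3/2}$, $T^2$, $h^2\Xi$, $\E_\xi|\Gamma_1|^2$ and $(T\,\E_\xi|\Gamma_1|^2)^{1/2}$ is $O(\se)$. Insert these estimates in \eqref{step}, and evaluate $\tr(bR)^2$ by \eqref{two}.
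\end{proof}

The next lemma shows that the diagonal entries carry little of the norm of $R$. Call the point \emph{regular} if $K\ge10$ and either $\tilde K\ge1$ or $2\tau\ge1-m/n$.

\begin{lemma}\label{diag}
Let $\Lambda_1=1+\sup_z\E X(z)$. At a regular point, $\E\vartheta\lesssim\tau+\Lambda_1K^{-1/2}$.
\end{lemma}

\begin{proof}
Suppose first that $K,\tilde K\ge1$. Let $c_i$ be the $i$th column of $B$, and let $\tilde R_i=(z-BB^*+c_ic_i^*)^{-1}$. Schur's formula reads
\begin{equation}\label{schur}
1/R_{ii}-(w+n)=-z\,(c_i^*\tilde R_ic_i-\tilde\fg).
\end{equation}
Let $e_i$ be the modulus of this quantity divided by $\Im w$. Interlacing gives $\eta|\tr\tilde R_i-\tilde\fg|\lesssim1+X$, hence $\eta^2\tr|\tilde R_i|^2\lesssim\tilde K+X$. Also $|z|/(\eta\Im w)\le(K\tilde K)^{-1/2}$ by \eqref{ids}. Therefore $\E e_i\lesssim\Lambda_1K^{-1/2}$.

If $e_i\le1/2$, then $|R_{ii}|\le2/|w+n|$ and $\eta|\Im R_{ii}|\ge(1-2e_i)K/n$. These indices contribute at most $4K\tau$ to $\Xi$. For the other indices use $\eta^2|R_{ii}|^2\le\eta|\Im R_{ii}|$. The right sides, summed over all $i$, total at most $K+X$. Subtracting the share of the first group gives
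\begin{equation}\label{Xi}
\Xi\le4K\tau+X+\frac{2K}n\sum_ie_i,\qquad\text{so}\qquad\E\,\Xi\lesssim K\tau+\Lambda_1\sqrt K .
\end{equation}

Now let $\tilde K<1$. Then $r=n-m\ge K-1\ge9$ and $2\tau\ge r/n$. If $m\le n/2$, then $\tau\ge1/4$ and there is nothing to prove, so let $m>n/2$. If $P$ is the projection onto $\ker B$, then by \eqref{ids}
\[
\Xi\le\frac{2K}r\sum_iP_{ii}^2+2(1+X).
\]
Choose $z'=i\eta'$ with $\tilde K(z')=1$, so that $K(z')=r+1$. Comparing the formulas for these two numbers gives $|w'+n|\le|w'+m|/2$. Hence $|w'+n|\le r$ and $\tau'\le3r/n\le6\tau$. Finally $\sum_iP_{ii}^2\le\Xi(z')$, and \eqref{Xi} applies at $z'$.
\end{proof}

Adding a column to $B$ is adding a row to $B^*$. Along a sequence of steps, $K_k,\epsilon_k,Q_k,\dots$ refer to the $k$th step, and are computed for $B^*$ if it adds a column. In both cases $\tau_{k+1}=\tau_k(1-\epsilon_k)$. Comparison with an integral gives
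\begin{equation}\label{sums}
\sum_{k<l}\epsilon_k\tau_k^a\le\frac1a\quad(0<a\le1),\qquad\sum_{k<l}\epsilon_k(\tau_l/\tau_k)^a\le\frac1a\quad(a>0).
\end{equation}

\section{The Local Law}\label{s3}

We use Freedman's inequality \cite{Fr}: if $\mathsf M$ is a real martingale started at $0$, with increments bounded by $a$ and predictable variation $\langle\mathsf M\rangle$, then
\[
\PP(\exists j:\ |\mathsf M_j|\ge t,\ \langle\mathsf M\rangle_j\le v)\le2e^{-t^2/(2v+2at)} .
\]

\begin{proof}[Proof of Proposition \ref{local}]
Fix $q\ge4$ and write $[U]_q=\sup_tt\,\PP(|U|>t)^{1/q}$. For exponents above $1$ this is equivalent to a norm, so Minkowski's inequality holds up to a constant. Let $\Lambda<\infty$ be the supremum of $[X(z)]_q$ over all $z$, all blocks of the array with at most $N_0$ rows and columns, and their adjoints. As $q$ is arbitrary, it suffices to bound $\Lambda$ independently of $N_0$. We have $\E X\lesssim\Lambda$, and $[X^*]_q\lesssim\Lambda$ by Cauchy's formula.

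By symmetry let $m\ge n$. Fix $w$, and let the subscript $k$ refer to the first $k$ rows. Then $X_0=0$ and $K_k=K_m\tau_k/\tau_m$. Since $|w|>n$, we also have $\tau_k\ge1-k/n$.

\smallskip\noindent\emph{Step 1: if $l\le m$, $K_l\ge20$ and $t\ge1$, then}
\begin{equation}\label{fine}
t^q\,\PP(X_l>t)\lesssim1+\Lambda+\Lambda^q(t/K_l)^{q/2}.
\end{equation}
Take the circle about $w$ of radius $r=|w|\min(S,\tau_l)/100$. On it, $\tau_k,\epsilon_k,K_k$ change by a factor of at most $2$ for $k\le l$, so all steps are regular. For holomorphic $F$,
\[
rF'(w)=\mathcal L(\Im F),\qquad\text{where}\quad\mathcal L(U)=\frac i\pi\int_0^{2\pi}U(w+re^{i\omega})e^{-i\omega}\,d\omega .
\]
Since $|1-V_l/w^2|\asymp S+\tau_l$, we have $X_l\lesssim r|\cD_l'(w)|$. Apply $\mathcal L$ to Lemma \ref{one} and sum over $k<l$. The deterministic terms contribute $O(r|w|^{-1}\sum\epsilon_k/\tau_k)=O(1)$. Thus
\[
X_l\lesssim1+\mathsf E+|\mathsf M|,\qquad\mathsf M=\sum_{k<l}\mathcal L(\sd_k),\qquad\mathsf E=\sum_{k<l}\bar\se_k,
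\]
where $\bar\se_k$ is the average of $\se_k$ over the circle.

The increments of $\mathsf M$ are bounded. Since $\mathcal L(\Im Q_k)=Q^o(r\,\partial_w(bR_k))$, their conditional variances are at most a constant times
\[
\tr|r\,\partial_w(bR_k)|^2+\bar\se_k=\frac{r^2n(|w|^2+V_k)}{(|w|^2-V_k)^3}+O(\bar\se_k).
\]
Here we applied $r^2\partial_w\partial_{\bar w'}$ to \eqref{two}, using Cauchy's formula on the circle. By \eqref{sums}, $\langle\mathsf M\rangle\lesssim1+\mathsf E$. Freedman's inequality gives $\PP(X_l>t)\lesssim e^{-ct}+\PP(\mathsf E>ct)$.

Split $\mathsf E=\mathsf E_1+\mathsf E_2$, where $\mathsf E_2$ collects the terms $\epsilon X^{*2}/K$. Use $\|\sqrt\vartheta\|_q\le(\E\vartheta)^{1/q}$, Lemma \ref{diag} and \eqref{sums} to get
\[
[\mathsf E_1]_q\lesssim(1+\Lambda)^{1/q}+(1+\Lambda)K_l^{-1/2},\qquad[\mathsf E_2]_{q/2}\lesssim\Lambda^2/K_l .
\]
This proves \eqref{fine}.

\smallskip\noindent\emph{Step 2: the last scales.} Estimate \eqref{fine} improves on $\Lambda$ only when $K_l\gg t$, so we bridge the gap by a cruder argument. Let $M\ge2$. Let $l$ be the last index with $K_l\ge MK_m$, or $l=0$ if there is none. Then $K_l\le2MK_m$. We claim that there is $c_1\in(0,1)$, independent of $M$, such that
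\begin{equation}\label{crude}
\PP(X_m>t)\le\PP(X_l>t/4)+4e^{-c_Mt}\qquad\text{for }C_M\le t\le c_1K_m .
\end{equation}
Consider a step with $X\le K$, so that $T=\tr|bR|^2\le\epsilon(1+X/K)\le2\epsilon$. We have
\[
\delta_+-\delta=\Theta-b\tr RR_+,\qquad\Theta=\frac{\xi^*R_+^2\xi}{1-\xi^*R_+\xi}.
\]
The imaginary part of the denominator shows that $|\Theta|\le1/\eta_+$. With $a=b\,\xi^*R_+^2\xi$, we have $\Theta=a+\Gamma\Theta=a+\Gamma a+\Gamma^2\Theta$. Also
\begin{gather*}
\E_\xi\Gamma=b\delta+O(\epsilon),\qquad\Var_\xi\Gamma\lesssim\epsilon,\qquad\E_\xi|\Gamma|^2\lesssim\epsilon(1+X^2/K),\\
\E_\xi a=b\tr R_+^2=b\tr RR_++O(\epsilon/\eta),\qquad|\E_\xi a|\lesssim1/\eta,\qquad\Var_\xi a\lesssim\epsilon/\eta^2 .
\end{gather*}
Moreover $|b^2\tr R_+^2|\le T(1+O(h))\le\epsilon+O(\epsilon(1+X)/K)$. So $b^2\tr R_+^2=\omega+O(\epsilon(1+X)/K)$ for some $\omega$ with $|\omega|\le\epsilon$. Put $\gamma=(1-\epsilon)(1+\omega)$ and $\zeta=\eta_+(\Theta-\E_\xi\Theta)$. Then
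\[
\eta_+\delta_+=\gamma\,\eta\delta+\zeta+O\big(\epsilon(1+X^2/K)\big),\qquad|\zeta|\le2,\qquad\E_\xi|\zeta|^2\lesssim\epsilon(1+X^2/K).
\]
The factor $\gamma$ is predictable, and $(1-\epsilon)^2\le|\gamma|\le1$. Iterate from time $l$ up to the first time $j$ at which $X_j>t$. Since $\sum\epsilon_k\le\log2M$ and $\sum\epsilon_k/K_k\le1/K_m$,
\[
X_j\le X_l+\Big|\sum_{l\le k<j}\frac{\zeta_k}{\gamma_l\cdots\gamma_k}\Big|+C\log2M+Ct^2/K_m .
\]
The last two terms total at most $t/2$ if $c_1$ is small and $C_M$ is large. The stopped martingale has increments at most $8M^2$ and predictable variation $O_M(t)$. Freedman's inequality gives \eqref{crude}.

\smallskip\noindent\emph{Step 3: closing the estimate.} By \eqref{fine} and \eqref{crude}, every point $z$ and every $t\le c_1K(z)$ satisfy
\begin{equation}\label{close}
t^q\,\PP(X(z)>t)\le C_M'+C\Lambda+CM^{-q/2}\Lambda^q,
\end{equation}
with $C$ independent of $M$. Now let $t$ be arbitrary; we may assume $t<2n$. If $K(z)\ge t/4$, apply \eqref{close} at $z$ with $c_1t/4$ in place of $t$. Otherwise choose $z'$ vertically above $z$ with $K(z')=t/4$. For real $\lambda$,
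\[
\eta\,\big|(z-\lambda)^{-1}-(z'-\lambda)^{-1}\big|\le\eta'^2|z'-\lambda|^{-2},
\]
so $X(z)\le2X(z')+2K(z')$. Hence $X(z)>t$ forces $X(z')>t/4$, and we apply \eqref{close} at $z'$ with $c_1t/4$. Altogether $\Lambda^q\lesssim C_M'+\Lambda+M^{-q/2}\Lambda^q$. A large $M$ gives $\Lambda\lesssim1$.
\end{proof}

\section{Covariance Calculation}\label{s4}

For $s>0$ and $\theta,\theta'\in(0,\pi)$, let
\[
\Phi_s=\sum_{k\ge1}\frac2ke^{-ks}\sin k\theta\sin k\theta'=\log\Big|\frac{1-e^{-s+i(\theta+\theta')}}{1-e^{-s+i(\theta-\theta')}}\Big| .
\]
The triangle inequality and the formula for the Poisson kernel give
\begin{equation}\label{Phi}
0\le\Phi_s\le\log\Big(1+\frac{2\sin\theta}s\Big),\qquad0\le-\partial_s\Phi_s\lesssim\frac1{s+|\theta-\theta'|}.
\end{equation}
For $w,w'$ with arguments $\theta,\theta'$, put $\ell(V)=\log|(ww'-V)/(w\bar w'-V)|$. This equals $\Phi_s$ with $e^{-s}=V/|ww'|$. Hence
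\begin{equation}\label{early}
0\le\ell(V)\le C_c\qquad\text{if }V\le(1-cS)|w|^2\text{ and }V\le|w'|^2 .
\end{equation}
Call a sequence of steps $k_0\le k<k_1$ \emph{admissible} for $w$ if each step is regular and $K_k\gtrsim\tau_k/\tau_{k_1}$.

\begin{lemma}\label{path}
Along an admissible sequence, $\sm_k=-\Im Q_k$ satisfies
\[
\Var\Big(\Im\cD_{k_1}-\Im\cD_{k_0}-\sum\sm_k\Big)+\sum\E\,\sm_k^4\lesssim1 .
\]
If the sequence is also admissible for $w'$, then
\[
\E\Big|\sum\E_k\sm_k\sm_k'-\beta^{-1}\big(\ell(V_{k_1})-\ell(V_{k_0})\big)\Big|\lesssim1 .
\]
\end{lemma}

\begin{proof}
Proposition \ref{local} and Lemma \ref{diag} give $\|\se_k\|_2\lesssim\epsilon_k(\tau_k^{1/2}+K_k^{-1/4})$. So $\sum\|\se_k\|_2\lesssim1$ by \eqref{sums}, and the first claim follows from Lemma \ref{one}.

Let $d_k=V_{k+1}-V_k$. By \eqref{two} and \eqref{quad},
\[
\E_k\sm_k\sm_k'=\frac1\beta\Re\Big(\frac{d_k}{w\bar w'-V_k}-\frac{d_k}{ww'-V_k}\Big)+O\big(h_k^2\Xi_k+h_k'^2\Xi_k'+h_kh_k'(X_k^*+X_k'^*)\big).
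\]
The errors have expectation $O(\E\se_k+\E\se_k')$. Both fractions have modulus at most $\sqrt{\epsilon_k\epsilon_k'}$. So the main term is $\beta^{-1}(\ell(V_{k+1})-\ell(V_k))+O(\epsilon_k\epsilon_k')$, and $\sum\epsilon_k\epsilon_k'\lesssim1$ since $\epsilon_k^2\le\epsilon_k/K_k$.
\end{proof}

\begin{lemma}\label{count}
{\rm(i)} If $x\in\R$, $|z-x|\lesssim\eta$ and $K\lesssim1$, then $\Var(\pi\#\{j:\lambda_j\ge x\}-\Im\cD)\lesssim1$.

{\rm(ii)} If $K,\tilde K\ge10$ and $\tau\gtrsim S$, then $\Var\Im\cD\lesssim1$.
\end{lemma}

\begin{proof}
For (i), sum over the eigenvalues the elementary estimate
\[
\arg(z-\lambda)-\pi\mathbf 1_{\lambda\ge x}-\eta\Re(z-\lambda)^{-1}=O(\eta^2|z-\lambda|^{-2}).
\]
The variable in question is then a constant plus $O(K+X)$, and Proposition \ref{local} applies. For (ii), assume $m\ge n$ by symmetry. Building $B$ row by row is admissible, so Lemma \ref{path} and \eqref{early} give the claim.
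\end{proof}

We now account for rounding. At level $y$, put $m_*=y\mu L$ and $n_*=y\nu L$, and let $m,n$ be their integer parts. Let $z_*(w)=(w+m_*)(w+n_*)/w$, so that $z_*(Lu(p))=Lx$. On the circle $|w_0|^2=m_*n_*$ we have $|w_0+m_*|=\sqrt{\mu/\nu}\,|w_0+n_*|$.

\begin{lemma}\label{round}
Let $K\ge1$ and $\tau\le S/2$ for the matrix $B(y)$, and let $w_0=\sqrt{m_*n_*}\,w/|w|$. Then $|w+n|\asymp|w_0+n_*|$ and $|z-z_*(w_0)|\lesssim\eta$.
\end{lemma}

\begin{proof}
Since $1\le K\le n\tau$, we have $|w-w_0|+1\lesssim\tau|w|\le\Im w$. Therefore $|w+n|\asymp|w_0+n_*|\asymp|w+m|$, and $|z-z_*(w)|\lesssim|w+n|/|w|=|b|\le\eta$. Also $|z_*(w)-z_*(w_0)|=|w-w_0||1-\bar w_0/w|\lesssim\tau|w|S=\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mart}]
For $p\in\cB$, define the microscopic scale and the cutoff
\[
t(p)=\frac{|u+y\nu|^2}{n_*(\Im u)^2}\ge\frac1{n_*},\qquad s_p=\min\big(At(p),\,c_0^2\sin\theta\big),
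\]
where $c_0$ is a small constant and $A$ is a large one. Call $p$ \emph{interior} if $At(p)\le c_0^2\sin\theta$. Set $G_L(p,p')=\Phi_{\alpha+\max(s_p,s_{p'})}$ on $\cB^2$. By \eqref{Phi}, $0\le G_L\le G$, and $G_L\lesssim1$ unless both points are interior.

\smallskip\noindent\emph{Interior points.} Take $w=Lue^{s_p}$. Let $k_1$ be the index of $B(y)$ in the sequence of corners, so that $\tau_{k_1}\asymp At(p)$. Let $k_0<k_1$ be the last index with $\tau_k\ge c_0S$. One step changes $\tau$ by at most $1/n_*$, so $\tau_k\lesssim c_0S$ for $k_0\le k\le k_1$. The dimensions of these corners are therefore within $O(c_0\Im w)$ of $m_*,n_*$. It follows that
\[
K_k\asymp\tilde K_k\asymp\tau_k/t(p),
\]
with constants independent of $A$. For large $A$ the steps from $k_0$ to $k_1$ are thus admissible, and $K_{k_1}\asymp A$. Define $\sm_k(p)=-\Im Q_k$ for these steps, and $\sm_k(p)=0$ otherwise. Lemmas \ref{round} and \ref{count}(i) compare $\pi H_L(p)$ with $\Im\cD_{k_1}$, and Lemma \ref{count}(ii) bounds the variance of $\Im\cD_{k_0}$. Lemma \ref{path} now gives the first two bounds of the proposition.

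For two interior points, apply Lemma \ref{path} to the steps they have in common. By \eqref{early}, the sum of conditional covariances is $\beta^{-1}\ell(V_{\min(k_1,k_1')})+O(1)$ in $L^1$. This remains true if there are no common steps, again by \eqref{early}. That value of $\ell$ is $\Phi_{\alpha+s}$ for some $s$ with $s_p+s_{p'}\le s\lesssim s_p+s_{p'}$. By \eqref{Phi} it equals $G_L(p,p')+O(1)$.

\smallskip\noindent\emph{Other points.} Put $\sm_k(p)=0$. We must show that $\Var H_L(p)\lesssim1$, and may assume $n>10$. Choose $z=Lx+i\eta$ with $K=10$; then $\tilde K\ge10$. By Lemma \ref{count}, it suffices to show that $\tau\ge c_2S$ for some constant $c_2>0$. Suppose instead that $\tau<c_2S$. Lemma \ref{round} gives
\[
\big|m_*+n_*+2\sqrt{m_*n_*}\cos\arg w-Lx\big|\lesssim c_2S^2n_* .
\]
For small $c_2$, this forces $p\in\cB$ and $|\theta-\arg w|\lesssim c_2S$. Then $t(p)\asymp\tau/K\le c_2S$. So $p$ is interior if $c_2$ is small enough, a contradiction.

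\smallskip\noindent\emph{Comparison with the energy.} Let $r=\alpha+|\theta-\theta'|$. If $r\le\frac12\sin\theta'$, then $\sin\theta\asymp\sin\theta'$ and $t(p)\asymp t(p')$. Otherwise $s_{p'}\le2r$. In either case,
\begin{equation}\label{slow}
s_{p'}\lesssim s_p+r .
\end{equation}
The kernel $\Pi_s=-\partial_s\Phi_{\alpha+s}$ is positive definite. Regard it as a bilinear form on measures on $\cB$, and let $\phi_s$ be the restriction of $\phi$ to $\{s_p<s\}$. Then
\[
\cE(\phi)=\int_0^\infty\Pi_s(\phi,\phi)\,ds,\qquad\Sigma_L=\int_0^\infty\Pi_s(\phi_s,\phi_s)\,ds .
\]
Since $s_p\to0$ pointwise as $L\to\infty$, Fatou's lemma gives $\liminf\Sigma_L\ge\cE(\phi)$. In the other direction, $\Pi_s(\phi_s,\phi_s)\le\Pi_s(\phi,\phi)-2\Pi_s(\phi_s,\phi-\phi_s)$. By \eqref{Phi} and \eqref{slow},
\[
\int_0^\infty|\Pi_s(\phi_s,\phi-\phi_s)|\,ds\lesssim\iint_{s_p<s_{p'}}\log\frac{s_{p'}+r}{s_p+r}\,d|\phi|\,d|\phi|\lesssim\|\phi\|^2 .\qedhere
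\]
\end{proof}

\section{The CLT for Smoothed Test Functions}\label{s5}

We use the martingale central limit theorem \cite[Corollary 3.1]{HH}: a martingale array that satisfies Lindeberg's condition, and whose predictable variation tends in probability to a constant, is asymptotically normal with that variance.

\begin{proof}[Proof of Proposition \ref{smooth}]
Constants may now depend on $\psi$ and $a$. For $p=(x,y)$, evaluate $\cD$ for $B(y)$ at $z=L(x+ia)$. The Poisson integral of $\pi\mathbf 1_{(-\infty,\lambda]}$ is $\arg(z-\lambda)$, so
\[
\pi\iint\psi_aH_L\,dx\,d\rho=\iint\psi\,(\Im\cD-\E\Im\cD)\,dx\,d\rho .
\]
Uniformly on the support of $\psi$, the ratio $w/L$ tends to a point $v(p)$ in a compact subset of $\HH$, with $|v|>y\sqrt{\mu\nu}$. Follow the $O(L)$ steps from the empty matrix to $B(y)$. Throughout, $\eta\asymp|z|\asymp L$ and $\|bR\|\lesssim1/L$.

Put $\hat Q=Q^o(bR)+Q^d(bR)$. The family $L|\hat Q|^2$ is uniformly integrable. For $Q^o$ this follows from \eqref{quad}. For $Q^d$, use (A2) to split $|\xi_i|^2-1$ into two centered parts, one bounded and one small in $L^2$.

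Next, $\Gamma=\hat Q+b\delta-\tr(bR)^2+O(L^{-3/2})$ in $L^2$, and $\|b\delta\|_2\lesssim1/L$. The error in the second order Taylor expansion of $\Im\log(1-\Gamma)$ is $O(|\Gamma|^2\min(1,|\Gamma|))$, whose mean is $o(1/L)$. So \eqref{step} gives
\[
\Im(\cD_+-\cD)=\Im\big(-\hat Q-\tfrac12\hat Q^2+\tfrac12\tr(bR)^2\big)+o(1/L)\quad\text{in }L^1 .
\]
By \eqref{schur}, $bR_{ii}=1/w+O(L^{-3/2})$ in $L^2$. With \eqref{two} and \eqref{quad}, this yields
\begin{equation}\label{macro}
\E_k\hat Q_k\hat Q_k'=\frac2\beta\,\frac{d_k}{ww'-V_k}+\kappa\,\frac{d_k}{ww'}+o(1/L)\quad\text{in }L^1,
\end{equation}
also with the primed quantities conjugated. Thus $\tr(bR_k)^2$ and $\E_k\hat Q_k^2$ are deterministic up to $o(1/L)$. Uniform integrability and truncation give $\sum_k(\hat Q_k^2-\E_k\hat Q_k^2)\to0$ in $L^1$. Consequently
\[
\Im\cD-\E\Im\cD=-\sum_k\Im\hat Q_k+o(1)\quad\text{in }L^1,\text{ uniformly in }p.
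\]

Integrate against $\psi$. The resulting martingale satisfies Lindeberg's condition, by uniform integrability. By \eqref{macro}, its predictable variation converges to the integral of $\psi(p)\psi(p')$ against
\[
\sum_{k\ge1}\Big(\frac2{\beta k}+\kappa\mathbf 1_{k=1}\Big)\big(\mu\nu\min(y,y')^2\big)^k\,\Im v^{-k}\,\Im v'^{-k}.
\]
As a function of $x+ia$, the expression $-\Im(y\sqrt{\mu\nu}/v)^k$ is bounded and harmonic, with boundary values $\mathbf 1_\cB\sin k\theta$. So it is the Poisson integral of that function, and the limit equals $\pi^2\sigma^2(\psi_a\,dx\,d\rho)$.
\end{proof}

\section{Extension Argument}\label{s6}

Since $p$ is a Lipschitz function of $u$, we have
\begin{equation}\label{Gbound}
0\le G(p,p')\le C_Y+\log_+(1/|p-p'|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathsf M=\sum_k\int\sm_k\,d\phi$. By Proposition \ref{mart} and Minkowski's inequality,
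\[
\Big\|\pi\int H_L\,d\phi-\mathsf M\Big\|_2\lesssim\|\phi\|,\qquad\E\big|\langle\mathsf M\rangle-\Sigma_L/\beta\big|\lesssim\|\phi\|^2,\qquad\sum_k\E\Big(\int\sm_k\,d\phi\Big)^4\lesssim\|\phi\|^4 .
\]
The upper bound on $\Sigma_L$ gives (a). If $\cE(\phi)=\infty$, then $\Sigma_L\to\infty$, and the martingale central limit theorem for $\mathsf M/\sqrt{\Sigma_L/\beta}$ gives (b).

For (c), fix $\rho$ and use the norm $\|\psi\|_*=\|\psi\|_{L^1}+\cE(\psi\,dx\,d\rho)^{1/2}$. This norm dominates $\sigma$, and by (a) it dominates the standard deviation of the statistic uniformly in $L$. So the set of $\psi$ for which (c) holds is closed. It remains to approximate an arbitrary $\psi$ with $\|\psi\|_*<\infty$ by the functions of Proposition \ref{smooth}.

The part of $\psi$ outside $\cB$ has no energy, so it can be approximated by truncation. Inside $\cB$, replace $\psi\,|\partial x/\partial\theta|$ by the $n$th Fej\'er mean of its sine series in $\theta$. These means converge in $L^1(d\theta\,d\rho)$. They also converge in energy, since the $k$th term of the energy of the difference is $\min(k/n,1)^2$ times that of $\psi$. Each mean is a finite sum $\sum c_k(y)\sin k\theta$ with $c_k\in L^1(\rho)$. Approximate the $c_k$ in $L^1(\rho)$ by bounded functions with compact support in $(0,Y]$. As only finitely many modes occur, this converges in $\|\cdot\|_*$, and the resulting $\psi$ are bounded and compactly supported.

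Finally, for such $\psi$, the functions $\psi_a$ are uniformly bounded and tend to $\psi$ as $a\to0$, both almost everywhere and in $L^1$. They converge in energy by \eqref{Gbound} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), let $f_T(x,y)=f(\min(x,T),y)$, with $T$ to the right of the bulk. The statistic of $f_T$ is the integral of $H_L$ against $\psi=\mathbf 1_{[0,T]}\partial_xf$. By \eqref{Gbound} and H\"older's inequality at each level, followed by Minkowski's inequality in $y$, we have $\|\psi\|_*<\infty$. So Theorem \ref{main}(c) applies to $f_T$, with a variance that does not depend on $T$.

By interlacing, the statistic of $f-f_T$ has $L^1$ norm $O(\E N(T,Y))$. Lata{\l}a's theorem \cite{La} gives $\E\|B\|\lesssim\sqrt m+\sqrt n$ under (A1), so $\PP(N(T,Y)>0)=O(T^{-1/2})$. Also $\Var N(T,Y)=O(1)$ by Theorem \ref{main}(a). The Cauchy--Schwarz inequality then gives $\E N(T,Y)=O(T^{-1/4})$ for large $T$, uniformly in $L$. Let $T\to\infty$.

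For (ii), we may take $s<1$. By Proposition \ref{mart} and \eqref{Gbound}, $H_L$ is the sum of two fields. One has bounded second moments, and the other has covariance $O(1+\log_+(1/|p-p'|))$. The kernel of the squared $H^{-s}(\R^2)$ norm is $O(|p-p'|^{2s-2})$, which is locally integrable against this logarithm. So the restriction of $H_L$ has bounded expected squared norm in $H^{-s}$, for every $s>0$. Compact embedding gives tightness, and Theorem \ref{main}(c) identifies the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $J$ be a compact interval inside the bulk at level $Y$, and let $x_1<x_2$ be interior points of $J$. Consider the Banach space of continuous $H^{1/2}$ functions supported in $J$, with norm $\|f\|_\infty+\|f\|_{H^{1/2}}$. For each $L$, only finitely many numbers can be eigenvalues of $W(Y)$. Points have zero $H^{1/2}$ capacity, so some $f_L$ of norm at most $2$ agrees with $\mathbf 1_{[x_1,x_2)}$ at all of them.

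The statistic of $f_L$ is $H_L(x_1,Y)-H_L(x_2,Y)$. The corresponding measure has energy $\sum_k\frac2k(\sin k\theta_1-\sin k\theta_2)^2=\infty$, so by Theorem \ref{main}(b) this sequence is not tight. Suppose that the statistics of every fixed $f$ were tight. The Banach--Steinhaus theorem, for linear maps into the space of random variables with convergence in probability, would make them uniformly tight on the ball of radius $2$. This is a contradiction.
\end{proof}

\end{document}
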